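# Elliptic Weingarten spheres in Sol₃ and other unimodular Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a non-compact, simply connected, unimodular Lie group of dimension three with a left invariant metric. We consider immersed spheres in $X$ whose principal curvatures satisfy an arbitrary elliptic relation. We prove that the relation determines such a sphere up to left translations, provided its mean curvature exceeds an explicit constant depending only on $X$. For the Thurston geometry $\mathrm{Sol}_3$ this constant is $1$. In the group $\widetilde E(2)$ no condition is needed.

## 1. Introduction

Hopf [Ho] used a holomorphic quadratic differential to show that constant mean curvature spheres in $\mathbb R^3$ are round. Abresch and Rosenberg [AR] found such a differential in the homogeneous three-manifolds with four-dimensional isometry group. Other curvature equations in $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$ were treated by Espinar, Gálvez and Rosenberg [EGR] and by Folha and Peñafiel [FP]. Their differential $Q\,dz^2$ vanishes on a model surface but satisfies only $|Q_{\bar z}|\le C|Q|$, which is enough to make its zeros have negative index. Gálvez and Mira [GM1] turned this idea into a general theorem, and applied it to Weingarten spheres in the rotationally symmetric spaces [GM2].

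When the isometry group has dimension three, there is no rotational model. By [GM1], it would suffice to find one solution whose left invariant Gauss map is a diffeomorphism. For constant mean curvature this was done in $\mathrm{Sol}_3$ by Daniel and Mira [DM] for $H>1/\sqrt3$ and by Meeks [Me] for $H>0$, and in general by Meeks, Mira, Pérez and Ros [MMPR1, MMPR2]. The area estimates in those works rely on stability and flux, which a non-variational equation does not have. Gálvez, Lian and Zhang [GLZ] recently constructed models for the Minkowski problem in the round three-sphere. We know of no such result for general Weingarten equations in $\mathrm{Sol}_3$, or in $\widetilde E(2)$ and $\widetilde{SL}(2,\mathbb R)$ with generic metrics.

Here we treat every elliptic Weingarten equation in these groups, with any left invariant metric. We assume neither convexity, nor concavity of the equation, nor a bound on its ellipticity. In $\widetilde E(2)$ we settle the uniqueness problem for immersed spheres completely. In the other groups we settle it above an explicit curvature threshold that does not depend on the equation. In the standard $\mathrm{Sol}_3$ the result reads as follows (Theorem 6.3):

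*An elliptic Weingarten sphere with $H>1$, or with principal curvature greater than $3$ at an umbilic, is the only immersed sphere satisfying its equation, up to left translations.*

We also prove existence (Theorem 6.2). We do not know whether the threshold can be removed in $\mathrm{Sol}_3$ and $\widetilde{SL}(2,\mathbb R)$, as it can for constant mean curvature.

We construct the model by the continuity method, following the scheme of [DM, MMPR1]. The quadratic differential gives uniqueness and, linearized as in [GLZ], openness. Symmetry removes the cokernel, as in Guan and Guan [GG]. The new point is closedness. A degenerating sequence of spheres has an invariant limit, as in [MMPR2]. By taking this limit where the Jacobian of the Gauss map is smallest, we obtain an additional Jacobi function on it, and we show that this function cannot exist.

Section 2 fixes the notation. Section 3 studies invariant surfaces and contains the main inequality. In Section 4 we introduce the quadratic form and prove the estimates. Section 5 deals with $\widetilde E(2)$, and Section 6 proves the main theorem.

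## 2. Weingarten surfaces in unimodular groups

Throughout, $X$ is one of $\mathbb R^3$, $\mathrm{Nil}_3$, $\widetilde E(2)$, $\mathrm{Sol}_3$, $\widetilde{SL}(2,\mathbb R)$, with a left invariant metric and identity element $1$. By Milnor [Mi], its Lie algebra $\mathfrak g$ has an orthonormal basis $E_1,E_2,E_3$ in which the connection of left invariant fields is
$$\bar\nabla_vy=Mv\times y,\qquad M=\operatorname{diag}(\mu_1,\mu_2,\mu_3).$$
The half-turns about the $E_i$ are induced by isometric automorphisms, which form a group $\Gamma\cong\mathbb Z_2\times\mathbb Z_2$. We set
$$\mu=\max|\mu_i|,\qquad \delta=\tfrac12(\max\mu_i-\min\mu_i),\qquad H_0=\frac{4\delta}{\sqrt{15}}.$$
There is one exception. For the *standard* $\mathrm{Sol}_3$, with metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$, we have $M=\operatorname{diag}(-1,1,0)$ and we take the smaller value $H_0=1$.

**Definition 2.1.** Let $\phi$ be a smooth even function on $\mathbb R$ with $|\phi'|<1$. An oriented immersed surface is a *$\phi$-surface* if
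$$H=\phi(\sigma),\qquad \sigma=\tfrac12|\kappa_1-\kappa_2|.\tag{2.1}$$

This is the general form of an elliptic Weingarten equation [GM2, Section 3.1]. Reversing the orientation replaces $\phi$ by $-\phi$. Two conditions on $\phi$ will appear:

- **(C1)** $\phi(\sigma)>H_0$ for $0\le\sigma\le H_0+\mu$;
- **(C2)** $\sigma-|\phi(\sigma)|\to+\infty$ as $\sigma\to+\infty$.

Let $A=-\bar\nabla N$ be the shape operator. The derivative $B$ of the smooth function $A\mapsto H-\phi(\sigma)$ is positive definite, with eigenvalues $(1\pm\phi')/2$. The linearization of (2.1) under normal variations is
$$\mathcal Lv=\operatorname{tr}(B\,\nabla^2v)+qv$$
for some smooth function $q$. Note that it has no first order term. Solutions of $\mathcal Lv=0$ are called *Jacobi functions*.

We identify tangent vectors with elements of $\mathfrak g$ by left translation. The normal of an immersion $\psi$ then becomes the left invariant Gauss map $N$, with values in $\mathbb S^2\subset\mathfrak g$. Put
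$$P=-dN=A+T,\qquad Tv=Mv\times N,\qquad w=\det P.$$
Since $M$ is symmetric and the connection is torsion free,
$$\operatorname{tr}P=2H,\qquad \langle Pv,y\rangle-\langle Py,v\rangle=-\langle N,[v,y]\rangle.\tag{2.2}$$

For $b\in\mathfrak g$, the right invariant Killing field generated by $b$ is $K_b=\mathrm{Ad}_{\psi^{-1}}b$, and $dK_b(v)=-[v,K_b]$. The function $u_b=\langle K_b,N\rangle$ is a Jacobi function. By (2.2),
$$\nabla u_b=-PK_b\quad\text{wherever }u_b=0.\tag{2.3}$$

Define the Wronskian of three functions by
$$[u_1,u_2,u_3]\,dA=u_1\,du_2\wedge du_3+u_2\,du_3\wedge du_1+u_3\,du_1\wedge du_2.$$
Then
$$[u_{b_1},u_{b_2},u_{b_3}]=\det(b_1,b_2,b_3)\,w.\tag{2.4}$$
Indeed, as $\det\mathrm{Ad}=1$, it suffices to check this at a point where the $K_{b_i}$ form a positive orthonormal frame with $K_{b_3}=N$. There it follows from (2.3).

**Definition 2.2.** A *model sphere* is an immersed $\phi$-sphere with $w>0$.

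On a model sphere, $N$ is a local diffeomorphism onto $\mathbb S^2$, hence a diffeomorphism. By (2.4), so is the normalization of $(u_{E_1},u_{E_2},u_{E_3})$. Moreover, each 1-jet of a function at a point is the 1-jet of exactly one $u_b$.

## 3. Invariant Weingarten surfaces

In this section $L$ is a complete $\phi$-surface everywhere tangent to $K_a$, for some $a\ne0$. We assume that $A$ and all its derivatives are bounded, and we fix $b_1,b_2$ with $\det(b_1,b_2,a)=1$.

### 3.1. The structure equations

Let $\ell=|K_a|$ and $e=K_a/\ell$, and let $f$ be a unit tangent field orthogonal to $e$. The fields $f$ and $K_a$ are complete and commute. Their flows give coordinates $(s,t)$ on the universal cover $\mathbb R^2$ of $L$, in which the metric is $ds^2+\ell(s)^2dt^2$. As elements of $\mathfrak g$, the vectors $e,f,N$ depend only on $s$. In particular $Pe=0$. Write
$$m=\langle Ae,e\rangle,\qquad \tau=\langle Ae,f\rangle,\qquad k=\langle Af,f\rangle=2H-m,\qquad n=\ell_s/\ell.$$
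We have $Me\times e=\bar\nabla_ee=mN-nf$ and $Ae=-Me\times N$. Hence
$$m^2+n^2\le\delta^2,\qquad m^2+\tau^2\le\mu^2,\qquad \sigma^2=(H-m)^2+\tau^2.\tag{3.1}$$
Finally, put $\beta_1=\langle[e,N],N\rangle$, $\beta_2=\langle[e,f],N\rangle$ and $\beta_3=\langle[e,N],f\rangle$.

**Lemma 3.1.** *For $b\in\mathfrak g$, the functions $u=u_b$ and $F=F_b:=\langle K_b,f\rangle$ satisfy*
$$\begin{aligned}u_s&=-nu-2HF,& u_t&=-\ell(\beta_1u+\beta_2F),\\ F_s&=ku,& F_t&=-\ell(\beta_3u-\beta_1F).\end{aligned}\tag{3.2}$$
*Moreover $Pf=\beta_2e+2Hf$, and the form $\omega=u_{b_1}du_{b_2}-u_{b_2}du_{b_1}$ equals $\pm\ell^{-1}\langle Pf,\cdot\,\rangle$.*

*Proof.* The formula for $Pf$ follows from (2.2) and $Pe=0$. The $t$-derivatives follow from $\partial_tK_b=-\ell[e,K_b]$ and $\operatorname{tr}\mathrm{ad}_e=0$. The $s$-curves are geodesics of $L$ and $K_b$ is Killing, so $F_s=ku$. Next,
$$u_s=-\langle Pf,K_b\rangle-\langle N,[f,K_b]\rangle=-2HF-u\langle N,[f,N]\rangle,$$
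and $\langle N,[f,N]\rangle=-\langle e,[f,e]\rangle=n$ by unimodularity. The formula for $\omega$ follows from (3.2) and
$$|u_{b_1}F_{b_2}-u_{b_2}F_{b_1}|=|\det(K_{b_1},K_{b_2},e)|=1/\ell.\qquad\square$$

The next lemma is the reason for the constant $H_0$.

**Lemma 3.2.** *Assume (C1). Then $\inf_LH>H_0$, and there are $c>0$ and a bounded function $\gamma(s)$ such that*
$$k-\frac{n^2}{8H}\ge c,\qquad k-\frac{2n^2}{H}+\gamma_s+3n\gamma\ge c.\tag{3.3}$$

*Proof.* By (3.1), $\sigma\le|H|+\mu$. Consider any pair $(H,\sigma)$ satisfying this inequality and (2.1). If $\sigma\le H_0+\mu$, then $H>H_0$ by (C1). Otherwise, (C1) and $|\phi'|<1$ give $H>\mu-\sigma$, and so $H\ge\sigma-\mu>H_0$. Since $A$ is bounded, compactness gives $\inf H>H_0$.

Suppose that $H_0=4\delta/\sqrt{15}$. Take $\gamma=0$. Both inequalities follow from
$$k-\frac{2n^2}H\ge2H-m-\frac{2(\delta^2-m^2)}H\ge\frac{15H}{8}-\frac{2\delta^2}H.$$

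In the standard $\mathrm{Sol}_3$ we have $m^2+n^2\le1<H$, so $k-n^2/(8H)\ge2H-1$. Let $N_3=\langle N,E_3\rangle$. The sectional curvature of the tangent plane is $2N_3^2-1$, so the Gauss equation reads
$$-(n_s+n^2)=km-\tau^2+2N_3^2-1.$$
Also $n^2=\langle Me,N\rangle^2\le|MN|^2=1-N_3^2$. Therefore $n_s+3n^2\ge-km-1+4n^2$. With $\gamma=n/2$, the second expression in (3.3) is at least
$$k\Big(1-\frac m2\Big)-\frac12+2n^2\Big(1-\frac1H\Big)\ge H-1.\qquad\square$$

### 3.2. A Riccati inequality

**Proposition 3.3.** *Assume (C1). Then no Jacobi function $v$ on $L$ satisfies $[u_{b_1},u_{b_2},v]\ge1$.*

*Proof.* Suppose that $v$ exists, and lift it to $\mathbb R^2$.

*Step 1: a first order system.* As $H>0$, we may define $F$ by $v_s=-nv-2HF$. We measure the failure of $(v,F)$ to solve (3.2) by
$$U=v_t+\ell(\beta_1v+\beta_2F),\qquad V=F_t+\ell(\beta_3v-\beta_1F),\qquad Z=\ell(F_s-kv).$$
System (3.2) has two pointwise independent solutions, so it defines a flat connection. The covariant derivatives of $(v,F)$ in $s$ and $t$ are $(0,Z/\ell)$ and $(U,V)$. Commuting them gives
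$$U_s=-nU-2HV+\beta_2Z,\tag{3.4}$$
$$V_s=kU-\beta_1Z+Z_t/\ell.\tag{3.5}$$

Fix a point, choose $b$ with $(u_b,F_b)=(v,F)$ there, and let $g=v-u_b$. At that point $g=g_s=0$ and $g_t=U$, while
$$\ell\,\nabla^2g(f,f)=-2HZ,\qquad \ell\,\nabla^2g(e,f)=-2(HV+nU),$$
$$\ell\,\nabla^2g(e,e)=U_t/\ell-\beta_1U-\beta_2V.$$
Hence $\mathcal Lg=0$ becomes
$$\frac{U_t}{\ell}=\beta_1U+\beta_2V+\frac{2HB_{ff}Z+4B_{ef}(HV+nU)}{B_{ee}}.\tag{3.6}$$

We can take $b$ in the span of $b_1,b_2$. Lemma 3.1 then gives
$$[u_{b_1},u_{b_2},v]=[u_{b_1},u_{b_2},g]=\pm2HU/\ell^2.$$
After changing the sign of $v$ if necessary, $U\ge\ell^2/(2H)$. Thus $U$ has a positive lower bound on every strip $s_1\le s\le s_2$.

*Step 2: a positive solution independent of $t$.* Up to multiples of $U$, equations (3.4) and (3.6) express $(U_s,U_t/\ell)$ as a linear function of $(V,-Z)$. The quadratic form of this linear map is
$$-\frac{2H}{B_{ee}}\big(B_{ee}V^2+2B_{ef}VZ+B_{ff}Z^2\big),$$
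which is negative definite. So we can solve for $V$ and $Z$, and (3.5) becomes a second order linear elliptic equation for $U$, with coefficients independent of $t$.

Suppose that a solution $U_0(s)$ of this equation is positive on $(s_1,s_2)$ and vanishes at both ends. Let $\lambda\in(0,\infty)$ be the supremum of $U_0/U$ on the strip, and let $(s_j,t_j)$ be a maximizing sequence. The values $U(s_j,t_j)$ are bounded. By the Harnack inequality, a subsequence of $U(\cdot\,,\cdot+t_j)$ converges to a positive solution $U_\infty$. Then $\lambda U_\infty-U_0$ is non-negative on the strip, positive on its boundary, and zero at an interior point. This contradicts the strong maximum principle.

Hence no non-trivial solution independent of $t$ has two zeros. Take the one that vanishes at $s=-j$, normalize its initial data at $s=0$, and let $j\to\infty$. We obtain a solution of (3.4)–(3.6) that is independent of $t$ and has $U>0$ on $\mathbb R$. From now on, $(U,V,Z)$ denotes this solution.

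*Step 3: $\ell$ is unbounded.* Put $\xi=V/U$ and $\eta=Z/U$. By (3.4) and (3.5),
$$\xi_s=k+n\xi+2H\xi^2-(\beta_1+\beta_2\xi)\eta.$$
Substitute $\beta_1+\beta_2\xi$ from (3.6) and complete the square:
$$\xi_s=k-3n\xi-\frac{2n^2}H+\frac{2H}{B_{ee}}\langle BW,W\rangle,\qquad W=\Big(\xi+\frac nH\Big)e+\eta f.\tag{3.7}$$
In particular $\xi_s\ge c\,\xi^2-C$ on all of $\mathbb R$, so $\xi$ is bounded. We now discard the last term of (3.7), which is the only one involving $B$. Lemma 3.2 gives
$$\big(\ell^3(\xi+\gamma)\big)_s\ge c\,\ell^3.$$
If $\ell$ were bounded, then $\ell^3$ would be integrable. As $|n|\le\delta$, it would tend to zero at both ends of $\mathbb R$. The same would then hold for the strictly increasing function $\ell^3(\xi+\gamma)$, which is impossible.

*Step 4: passing to a limit.* Choose $s_j$ with $\ell(s_j)\to\infty$, and left translate $\psi(s_j,0)$ to $1$. A subsequence converges to a complete $\phi$-surface $L'$ tangent to $K_{a'}$, where $a'=\lim e(s_j)$. Since $\xi$ is bounded, the solution $(U,V,Z)/U(s_j)$ converges to a solution on $L'$ that is independent of $t$ and has $U>0$.

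The vector $\ell e$ is conjugate to $a$, so
$$\det(\mathrm{ad}_e|_{\mathfrak g/\mathbb Re})=\ell^{-2}\det(\mathrm{ad}_a|_{\mathfrak g/\mathbb Ra}).$$
Therefore $\mathrm{ad}_{a'}$ is singular on $\mathfrak g/\mathbb Ra'$. Take $b\notin\mathbb Ra'$ with $[a',b]\in\mathbb Ra'$. On $L'$, the function $u=u_b$ is independent of $t$, and $u$ and $F=F_b$ have no common zero.

Where $u\neq0$, the quotient $x=F/u$ satisfies
$$x_s=k+nx+2Hx^2\ge c'(1+x^2)$$
for some $c'>0$, by the first inequality in (3.3). Hence $u$ has infinitely many zeros. At a zero, $u_s=-2HF$, so $F$ has opposite signs at consecutive zeros. On the other hand, (3.2), (3.4) and (3.5) give
$$\big(\ell(UF-Vu)\big)_s=\ell Z(\beta_1u+\beta_2F)=-Zu_t=0.$$
So $\ell UF$ takes the same value at all zeros of $u$. This contradicts $U>0$. $\square$

## 4. Curvature and Jacobian estimates

### 4.1. A quadratic form

We use the similarity principle in the following form (see [Jo, Lemma 2.7.1]). If $Q$ is a $C^1$ function with $|Q_{\bar\zeta}|\le C|Q|$, then locally $Q$ is a holomorphic function times a continuous function without zeros.

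The next lemma is a general version of the key inequality in [FP]. Its two applications are due to [GM1] and, for the equation considered there, to [GLZ].

**Lemma 4.1.** *Let $g$ be a smooth function of two variables. Let $\Theta(x,y,p)$ be a smooth function with values in the symmetric matrices, defined near the 1-jets of $g$. Assume that each 1-jet in its domain is attained by a local solution of $D^2h=\Theta(x,h,Dh)$.*

*Suppose that $\Xi=D^2g-\Theta(x,g,Dg)$ is trace-free for some smooth metric. Then, in an isothermal coordinate $\zeta$ for that metric, $\Xi=Q\,d\zeta^2+\bar Q\,d\bar\zeta^2$ and locally*
$$|Q_{\bar\zeta}|\le C|Q|.$$
*The same holds for any smooth nowhere zero multiple of $\Xi$.*

*Proof.* The third derivatives of the local solutions are symmetric. So, at every jet,
$$\partial_{x_k}\Theta_{ij}+p_k\partial_y\Theta_{ij}+\Theta_{kl}\partial_{p_l}\Theta_{ij}$$
is symmetric in $i,k$. It follows that
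$$\partial_k\Xi_{ij}-\partial_i\Xi_{kj}=\Xi_{il}\partial_{p_l}\Theta_{kj}-\Xi_{kl}\partial_{p_l}\Theta_{ij}=O(|\Xi|).$$
This estimate is preserved by changes of coordinates and by the stated multiplications. In the coordinate $\zeta$, it is the desired inequality. $\square$

Thus either $Q\,d\zeta^2$ vanishes identically, or its line fields have isolated singularities of negative index. On a sphere, the Poincaré–Hopf theorem excludes the second case.

**Proposition 4.2.** *Let $S$ be a model sphere for $\phi$.*

1. *Every immersed $\phi$-sphere is a left translate of $S$.*
2. *Every Jacobi function on $S$ is of the form $u_b$.*

*Proof.* (1) Let $A_S(N)$ be the shape operator of $S$ at its point with normal $N$. On a $\phi$-sphere $\Sigma$, consider the form $\langle(A-A_S(N))\,\cdot\,,\cdot\,\rangle$. By (2.1), it is trace-free with respect to the mean of $B$ along the segment from $A_S(N)$ to $A$.

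Write $\Sigma$ locally as the graph of a function $g$. Each nearby 1-jet belongs to a unique left translate of $S$; let $\Theta$ be the Hessian of that translate. Our form is a smooth nowhere zero multiple of $D^2g-\Theta(x,g,Dg)$, so it vanishes by Lemma 4.1. Hence $\Sigma$ is a model sphere with the same $P$ as $S$. When parametrized by their Gauss maps, both satisfy $\psi^{-1}d\psi=-P^{-1}$, so they differ by a left translation.

(2) Let $v$ be a Jacobi function, and let $\Theta$ assign to each 1-jet the Hessian of the function $u_b$ having that jet. Then $D^2v-\Theta(x,v,Dv)$ is a globally defined tensor, trace-free with respect to $B$. So it vanishes. A solution of $D^2h=\Theta(x,h,Dh)$ is determined by its 1-jet at one point, and therefore $v=u_b$ for some $b$. $\square$

### 4.2. Local estimates

For a constant $\bar H>0$, set
$$\phi_r=(1-r)\phi+r\bar H,\qquad r\in[0,1].$$
For the rest of this section we assume (C2), and also

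- **(C3)** for no $r\in[0,1]$ and $N\in\mathbb S^2$ does the shape operator $A=-T$ satisfy $H=\phi_r(\sigma)$.

In other words, $P\neq0$ on solutions. If $A=-T$, then $H=0$ and $\sigma\le\mu$. So (C3) holds when $\phi$ satisfies (C1).

**Lemma 4.3.** *On all model spheres for all the $\phi_r$, the tensor $A$ and its derivatives are uniformly bounded. Moreover, $\|P\|\ge c$ and $|\nabla w|\le Cw$, with uniform constants $c,C>0$.*

*Proof.* We have
$$0<\det(A+T)\le H^2-\sigma^2+C(1+|H|+\sigma),$$
so $\sigma-|H|$ is bounded above. By (C2), $A$ is bounded. The equations are therefore uniformly elliptic along these spheres. Nirenberg's interior $C^{2,\alpha}$ estimate in two variables [GT, Theorem 17.11] and the Schauder estimates bound the derivatives of $A$. The bound $\|P\|\ge c$ follows from (C3) by compactness.

Fix a point $p$ and translate so that $\psi(p)=1$. Let $b_0=N(p)$, and let $b_1,b_2$ be an orthonormal tangent basis with $|Pb_1|=\|P\|$. Put $g_i=u_{b_i}/u_{b_0}$. On a disc of uniform radius we have $u_{b_0}\ge1/2$ and, by (2.3), $|\nabla g_1|\ge c/2$. On such a disc there is also an isothermal coordinate $\zeta$ for the principal part of $\mathcal L$, with uniform bounds. Both $g_i$ solve an equation
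$$g_{\zeta\bar\zeta}=\alpha g_\zeta+\bar\alpha g_{\bar\zeta}.$$
Let $\chi=(g_2)_\zeta/(g_1)_\zeta$ and $h=\operatorname{Im}\chi$. Then $\chi_{\bar\zeta}=-2i\Lambda h$, where $\Lambda=\bar\alpha\,(g_1)_{\bar\zeta}/(g_1)_\zeta$. Consequently
$$h_{\zeta\bar\zeta}+2\operatorname{Re}(\Lambda h)_\zeta=0.$$
By (2.4), $h$ is $w$ times a nowhere zero function with uniformly bounded logarithmic derivative. In particular $h$ has constant sign. The Harnack inequality and the gradient estimate for $h$ give $|\nabla w|\le Cw$ at $p$. $\square$

### 4.3. Degenerating spheres

**Proposition 4.4.** *Let $S_j$ be model spheres for $\phi_{r_j}$ such that $\epsilon_j=\min_{S_j}w\to0$. After left translations, a subsequence converges smoothly, in the pointed sense, to a complete $\phi_r$-surface $L$ tangent to $K_a$, for some unit vector $a$.*

*Moreover, there are vectors $a_j\to a$ such that $u_{a_j}/\epsilon_j$ converges to a Jacobi function $v$ on $L$. For every positive orthonormal basis $(b_1,b_2,a)$,*
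$$[u_{b_1},u_{b_2},v]\ge1.$$

*Proof.* Choose $p_j$ with $w(p_j)=\epsilon_j$, and translate so that $\psi_j(p_j)=1$. By Lemma 4.3, a subsequence converges to a complete connected $\phi_r$-surface $L$ with $\|P\|\ge c$. Through the embeddings given by the convergence, we regard functions on $S_j$ as functions on compact subsets of $L$. By Lemma 4.3, the functions $w_j/\epsilon_j\ge1$ are locally bounded in $C^1$.

Choose a unit tangent vector $a_j$ at $p_j$ with $|Pa_j|=\epsilon_j/\|P\|$, and assume that $a_j\to a$. Set $v_j=u_{a_j}/\epsilon_j$. By (2.3), the 1-jet of $v_j$ at $p_j$ is bounded. By (2.4),
$$[u_{b_1},u_{b_2},v_j]=\det(b_1,b_2,a_j)\,w_j/\epsilon_j.\tag{4.1}$$

Let $O\subset L$ be the set of points at which the 1-jet of $v_j$ is bounded in $j$. Let $p$ lie in the closure of $O$. The 1-jet of $u_a$ vanishes on $O$, hence at $p$. So $K_a(p)$ is tangent and $PK_a=0$ there. The vector
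$$b=u_{b_1}(p)\,b_2-u_{b_2}(p)\,b_1$$
is non-zero, and $K_b(p)$ is tangent and independent of $K_a(p)$. As $P\ne0$, the form $\omega=u_{b_1}du_{b_2}-u_{b_2}du_{b_1}$ equals $du_b=-\langle PK_b,\cdot\,\rangle\neq0$ at $p$.

Near $p$, the left side of (4.1) therefore has the form $\langle Y_j,\nabla v_j\rangle+\gamma_jv_j$, with smoothly converging coefficients and $|Y_j|$ bounded below. Differentiating (4.1) controls $\nabla^2v_j(Y_j,\cdot)$. The Jacobi equation controls the remaining second derivative. Hence
$$|\nabla^2v_j|\le C(1+|v_j|+|\nabla v_j|)$$
on a ball about $p$. This ball meets $O$, so Gronwall's lemma bounds $v_j$ in $C^1$ on it.

It follows that $O=L$, with locally uniform bounds. Thus $u_a\equiv0$, and a subsequence of $v_j$ converges smoothly to a Jacobi function $v$. The last assertion follows from (4.1). $\square$

## 5. Limit surfaces in $\widetilde E(2)$

In this section $X=\widetilde E(2)$, and we exclude the limit of Proposition 4.4 without using (C1).

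We may assume that $E_1,E_2$ span the abelian ideal $\mathfrak h$ of translations. Then $\mu_2=-\mu_1$, and $E_3$ is the gradient of a homomorphism $\vartheta:X\to\mathbb R$. The level sets of $\vartheta$ have $P=0$, $H=0$ and $\sigma=\sigma_0:=|\mu_1|$. By (2.2), $P=0$ is possible only when $N=\pm E_3$.

The group $\mathrm{Ad}_{\exp tE_3}$ is periodic, $\mathrm{Ad}_{\exp b}=I+\mathrm{ad}_b$ for $b\in\mathfrak h$, and the metric is bi-Lipschitz to the flat one. Therefore
$$\|\mathrm{Ad}_x^{\pm1}\|\le C\big(1+d(1,x)\big),\qquad \inf_x|\mathrm{Ad}_xa|>0\quad(a\neq0).\tag{5.1}$$

**Lemma 5.1.** *Suppose that $X$, or a half-space $\{\pm\vartheta>\vartheta_0\}$, has a smooth oriented foliation by $\phi$-surfaces diffeomorphic to $\mathbb R^2$. Then there is no immersed $\phi$-sphere in $X$.*

*Proof.* Let $\Sigma$ be a $\phi$-sphere. After a left translation, it lies in the foliated region. Complete the unit normal $Y$ of the foliation to a positive orthonormal frame on that region. The coordinates of $N$ in this frame define a map $\hat N:\Sigma\to\mathbb S^2$. It has degree one, because $\hat N^*T\mathbb S^2\cong T\Sigma$.

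Near a point where $N=Y$, take coordinates in which the leaves are horizontal and $\Sigma$ is the graph of a function $g$. Constants solve the same elliptic equation as $g$, so $g$ solves a linear elliptic equation with no term of order zero. In isothermal coordinates, $|g_{\zeta\bar\zeta}|\le C|g_\zeta|$. Since $\Sigma$ cannot lie in a leaf, the similarity principle shows that the points where $N=Y$ are isolated and that $\nabla g$ has negative index at each of them. These indices are the local degrees of $\hat N$, so they add up to $1$. This is a contradiction. $\square$

In particular, if a $\phi$-sphere exists, then $\phi(\sigma_0)\ne0$. After reversing the orientation if necessary, we work under the following hypothesis:

- **(C4)** $\phi$ is bounded, $\phi(\sigma_0)>0$, and a $\phi$-sphere exists.

We take $\bar H\ge\sup\phi$. Then $\phi_r\ge\phi$, and (C2) and (C3) hold.

**Lemma 5.2.** *Assume (C4). Let $L$ be a complete $\phi_r$-surface tangent to $K_a$, with $0\ne a\in\mathfrak h$. Then every half-line $s\ge s_0$ contains a point where $N=\pm E_3$.*

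*Proof.* Suppose not, and let $\nu=\langle N,E_3\rangle$. Since $e\perp E_3$, we have $\vartheta_s^2=1-\nu^2>0$. So $\vartheta$ is a parameter on the half-line, and Lemma 3.1 gives $d\nu/d\vartheta=-2H$.

The vector $e\in\mathfrak h$ is a periodic function of $\vartheta$. Moreover $m=\nu\,m_0(\vartheta)$ and $\tau^2=\tau_0(\vartheta)^2$, where $m_0=\langle Me\times e,E_3\rangle$ and $\tau_0=\langle Me,e\rangle$. Note that $m_0^2+\tau_0^2=\sigma_0^2$.

The expression
$$H-\phi\Big(\sqrt{(H-\nu m_0)^2+\tau_0^2}\Big)$$
has positive derivative in $H$ and a unique zero $h(\vartheta,\nu)$. The function $h$ is smooth and periodic in $\vartheta$. As $\phi(\sigma_0)>0$, there is $c>0$ such that $h\ge c$ whenever $1-c\le|\nu|\le1$. As $\phi_r\ge\phi$, on $L$ we have
$$d\nu/d\vartheta\le-2h(\vartheta,\nu).$$
In particular, $\nu$ crosses each of the two zones $|\nu|\ge1-c$ at most once, with slope at most $-2c$. The length $\int(1-\nu^2)^{-1/2}|d\vartheta|$ is therefore finite on bounded ranges of $\vartheta$. So $\vartheta$ covers a half-line $I$ with end point $\vartheta_0$.

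Solve $d\hat\nu/d\vartheta=-2h(\vartheta,\hat\nu)$ with $\hat\nu(\vartheta_0)=\nu(\vartheta_0)$. If $I=[\vartheta_0,\infty)$, then $\hat\nu\ge\nu>-1$ by comparison, and $\hat\nu$ cannot reach $1$ because $h>0$ near $\nu=1$. If $I=(-\infty,\vartheta_0]$, then $\hat\nu\le\nu<1$, and in the same way $\hat\nu$ cannot reach $-1$. So $\hat\nu$ is defined on all of $I$, with $|\hat\nu|<1$.

On $\vartheta^{-1}(I)$, consider the unit field $\hat\nu E_3+\sqrt{1-\hat\nu^2}\,E_3\times e$. Its orthogonal planes contain $K_a$ and are invariant under $\exp\mathfrak h$, so they are integrable. The leaves are invariant surfaces with $H=h(\vartheta,\hat\nu)$, that is, $\phi$-surfaces. They are graphs over a half-plane. This contradicts Lemma 5.1. $\square$

**Proposition 5.3.** *Under (C4), the limit in Proposition 4.4 does not exist.*

*Proof.* Suppose that it does. Write
$$(u_{b_1},u_{b_2},v)=\rho\,(\cos\theta,\sin\theta,z),\qquad \rho>0,\quad\theta\in\mathbb S^1.$$
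Let $d$ be the intrinsic distance to the base point. By (5.1) and Lemma 3.1,
$$\frac{c}{1+d}\le\rho\le C(1+d),\qquad 0<|\omega|\le C.$$

*Step 1: $(\theta,z)$ is a diffeomorphism onto $J\times\mathbb R$, where $J=\theta(L)$.* We have $\omega=\rho^2d\theta$ and $\rho\,\omega\wedge dz=[u_{b_1},u_{b_2},v]\,dA$. So $(\theta,z)$ is a local diffeomorphism. Along each level curve of $\theta$, parametrized by arc length, $|z'|\ge c/(1+d)$. Since $L$ is complete, $z$ maps each such curve onto $\mathbb R$.

The corresponding maps built from $(u_{b_1},u_{b_2},v_j)$ on $S_j$ are injective, by the remark after Definition 2.2. A local diffeomorphism that is a limit of injective maps is injective. This proves the claim.

*Step 2: $J=\mathbb S^1$.* If $a\notin\mathfrak h$, the flow of $K_a$ acts on $(u_{b_1},u_{b_2})$ by a group conjugate to the rotations, and the claim is clear.

If $a\in\mathfrak h$, take $b_1\in\mathfrak h$. The set $\{N=\pm E_3\}=\{u_{b_1}=0\}$ consists of at most two level curves of $\theta$, and these are tangent to $K_a$. If $J\ne\mathbb S^1$, then $L$ is a plane with global coordinates $(s,t)$, and this set lies in two lines $s=\text{const}$. That contradicts Lemma 5.2.

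*Step 3: conclusion.* Now $L$ is a cylinder $\mathbb R^2/\mathbb Z(s_0,t_0)$. We have $s_0\neq0$, because the orbits of $K_a$ in $X$ are not closed curves. Replacing $t$ by $t-t_0s/s_0$, we may write $L=(\mathbb R/s_0\mathbb Z)\times\mathbb R$, with the coefficients of $\mathcal L$ independent of $t$. By Step 1, $|z|\to\infty$ at both ends. Hence $|v|\ge c/(1+|t|)$ for large $|t|$.

We extract exponential solutions by a standard argument (compare [LP]). Let
$$\lambda_+=\limsup_{t\to+\infty}\,\max_s\,\partial_t\log|v|.$$
This number is finite by the Harnack inequality, and non-negative by the lower bound for $|v|$. Normalized translates of $|v|$ converge to a positive Jacobi function $h_+$ with $\partial_th_+\le\lambda_+h_+$, and with equality at some point. The strong maximum principle, applied to $\lambda_+h_+-\partial_th_+$, gives $h_+=e^{\lambda_+t}g_+(s)$. The other end gives a positive Jacobi function $h_-=e^{-\lambda_-t}g_-(s)$ with $\lambda_-\ge0$.

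Choose $\alpha\in[0,1]$ with $\alpha\lambda_+=(1-\alpha)\lambda_-$. Then $h=h_+^{\alpha}h_-^{1-\alpha}$ is positive and independent of $t$, and
$$\mathcal Lh=-\alpha(1-\alpha)\,h\,\Big\langle B\,\nabla\log\frac{h_+}{h_-},\nabla\log\frac{h_+}{h_-}\Big\rangle\le0.$$

The function $u_{b_1}$ is periodic in $t$ if $a\notin\mathfrak h$, and independent of $t$ if $a\in\mathfrak h$. It changes sign by Step 2. So $u_{b_1}/h$ attains a positive maximum $C$. The non-negative supersolution $Ch-u_{b_1}$ has a zero, and therefore vanishes identically. This is impossible, as $u_{b_1}$ changes sign. $\square$

## 6. The main theorem

**Proposition 6.1.** *Assume either (C1) and (C2), or that $X=\widetilde E(2)$ and (C4) holds. Then $\phi$ has a model sphere.*

*Proof.* For all large $\bar H$, there is a sphere of constant mean curvature $\bar H$ in $X$ whose left invariant Gauss map is an orientation preserving diffeomorphism [MMPR2, Section 3.1]. Fix such an $\bar H>H_0$, with $\bar H\ge\sup\phi$ in the second case. In the first case, every $\phi_r$ satisfies (C1).

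Let $\mathcal T$ be the set of $r\in[0,1]$ for which $\phi_r$ has a model sphere. Then $1\in\mathcal T$.

*$\mathcal T$ is closed.* By Proposition 4.4, together with Proposition 3.3 or Proposition 5.3, the function $w$ has a uniform positive lower bound on all these model spheres. Parametrize them by their Gauss maps. By Lemma 4.3, the form $\psi^{-1}d\psi=-P^{-1}$ is then bounded together with all its derivatives. The Arzelà–Ascoli theorem gives closedness.

*$\mathcal T$ is open.* Let $\psi:\mathbb S^2\to X$ be a model sphere for $\phi_r$, parametrized by its Gauss map. For $\lambda\in\Gamma$, the immersion $\lambda\circ\psi\circ\lambda^{-1}$ is another one. By Proposition 4.2, there is a unique isometry $\tilde\lambda$, equal to $\lambda$ followed by a left translation, such that $\tilde\lambda\circ\psi=\psi\circ\lambda$. Thus $\Gamma$ acts on the normal graphs over $\psi$ and preserves each of the equations.

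By Proposition 4.2, $\ker\mathcal L=\{u_b:b\in\mathfrak g\}$. Let $\lambda$ be the half-turn about $E_i$. After a left translation with $\psi(E_i)=1$, we have $\tilde\lambda=\lambda$ and $u_b\circ\lambda=u_{\lambda b}$. So $\lambda$ has trace $-1$ on $\ker\mathcal L$. The $\Gamma$-invariant part of $\ker\mathcal L$ therefore has dimension $(3-1-1-1)/4=0$.

On $\Gamma$-invariant functions, $\mathcal L:C^{2,\alpha}\to C^{0,\alpha}$ has index zero, because $\mathcal L-C$ is invertible for large $C$. Hence $\mathcal L$ is an isomorphism there. The implicit function theorem gives smooth solutions for nearby $r$, and these still have $w>0$.

It follows that $0\in\mathcal T$. $\square$

Combining Propositions 6.1 and 4.2, we obtain an existence theorem. Note that (C2) holds for every bounded $\phi$, and whenever $\sup|\phi'|<1$.

**Theorem 6.2.** *If $\phi$ satisfies (C1) and (C2), then there is an immersed $\phi$-sphere in $X$, unique up to left translations.*

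For uniqueness, no condition at infinity is needed.

**Theorem 6.3.** *Let $X$ be a non-compact, simply connected, unimodular three-dimensional Lie group with a left invariant metric. Let $\Sigma$ be an immersed sphere in $X$ satisfying an elliptic Weingarten equation $H=\phi(\sigma)$. Assume one of the following:*

- **(A1)** *$X=\widetilde E(2)$;*
- **(A2)** *$|H|>H_0$ on $\Sigma$;*
- **(A3)** *$|\phi(0)|>2H_0+\mu$.*

*Then the left invariant Gauss map of $\Sigma$ is a diffeomorphism, and every immersed sphere satisfying the same equation is a left translate of $\Sigma$.*

*Proof.* Let $R=\max_\Sigma\sigma$ and $\varepsilon>0$. Choose a smooth odd function $\varrho$ with $0\le\varrho'\le1$, equal to the identity on $[0,R+\varepsilon/2]$ and constant on $[R+\varepsilon,\infty)$. Then $\hat\phi=\phi\circ\varrho$ is smooth, even and bounded, with $|\hat\phi'|<1$. It satisfies (C2), and $\Sigma$ is a $\hat\phi$-sphere.

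In case (A1), Lemma 5.1 shows that $\hat\phi$ satisfies (C4) for one of the two orientations.

In case (A2), orient $\Sigma$ so that $H>H_0$. Since $\Sigma$ has an umbilic, $\sigma$ takes every value in $[0,R]$ on $\Sigma$. So $\phi>H_0$ on $[0,R+\varepsilon]$ for small $\varepsilon$. Then $\hat\phi>H_0$ everywhere, and (C1) holds.

In case (A3), orient $\Sigma$ so that $\phi(0)>0$. Then $\hat\phi(\sigma)\ge\phi(0)-\sigma>H_0$ for $0\le\sigma\le H_0+\mu$, which is (C1).

In all cases, Proposition 6.1 gives a model sphere for $\hat\phi$. By Proposition 4.2, $\Sigma$ is a left translate of it. So $w>0$ on $\Sigma$, and $\Sigma$ is a model sphere for the original function $\phi$. A second application of Proposition 4.2 completes the proof. $\square$

**Remark 6.4.** In the standard $\mathrm{Sol}_3$, conditions (A2) and (A3) read $|H|>1$ and $|\phi(0)|>3$. In that space, an immersed sphere whose left invariant Gauss map is a diffeomorphism is embedded [MMP]. So the spheres of Theorems 6.2 and 6.3 are embedded there. In every $X$, the proof of Proposition 6.1 shows that they are invariant under a group $\mathbb Z_2\times\mathbb Z_2$ of half-turns.
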